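\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title{\textbf{Endpoint Poincar\'e type inequalities on the discrete cube and in the CAR algebra}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, on $\{-1,1\}^n$, the decreasing rearrangement of $\Delta^{1/2}f$ is dominated by Calder\'on's operator applied to that of $|\nabla f|$, with a dimension free constant. This gives a weak type $(1,1)$ inequality, and replaces the $L^p$ constant $p^{3/2}$ of Ben Efraim and Lust-Piquard by the optimal order $p$. For every symmetric function space, and each inequality of their main theorem, we find the best constant up to a factor independent of the space. In particular we characterize the spaces in which these inequalities hold.

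For $\Delta^{1/2}$, the weak type inequality, the order $p$ and the characterization are also obtained in the algebra spanned by $n$ fermions.
\end{abstract}

\section{Introduction and some notation}

Let $\Omega_n=\{-1,1\}^n$ carry the uniform probability $\PP$, with expectation $\E$. The point $x^j$ is obtained from $x$ by changing the sign of $x_j$. We put
\[
D_jf(x)=x_j\,\frac{f(x)-f(x^j)}2,\qquad |Df|=\Big(\sum_j|D_jf|^2\Big)^{1/2},\qquad N=\sum_jD_j^*D_j .
\]
Thus $N\omega_A=|A|\omega_A$ for the Walsh functions $\omega_A=\prod_{j\in A}x_j$. In the notation of \cite{BL}, $|\nabla f|=2|Df|$ and $\Delta=4N$. Powers of $N$ vanish on constants; in particular $N^0f=f-\E f$.

A symmetric space $E$ is a rearrangement invariant Banach function space on $[0,1]$ in the sense of \cite{BS}, so it has the Fatou property. For $u$ on any probability space, $u^*$ is the decreasing rearrangement of $|u|$, $u^{**}(t)=\frac1t\int_0^tu^*$, and $\|u\|_E=\|u^*\|_E$. The letters $c,C$ denote positive universal constants, and $G$ is a standard gaussian variable.

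The main theorem of Ben Efraim and Lust-Piquard \cite[Theorem 1.1]{BL} consists of the inequalities
\begin{align}
\|N^{1/2}f\|_E&\le K_1\big\||Df|\big\|_E,\label{I1}\\
\Big\|\int_0^{\pi/2}\varphi(\theta)\frac{d}{d\theta}\cos^N\theta(f)\,d\theta\Big\|_E&\le K_2\|\varphi\|_1\big\||Df|\big\|_E,\label{I2}\\
\|f-\cos^N\theta(f)\|_E&\le K_3\,\theta\,\big\||Df|\big\|_E,\qquad 0<\theta<\tfrac\pi2,\label{I3}\\
\|N^\alpha f\|_E&\le K_{4,\alpha}\big\||Df|\big\|_E,\qquad 0\le\alpha<\tfrac12.\label{I4}
\end{align}
They assume that $E$ is either $2$-concave, or $2$-convex and $q$-concave. For \eqref{I1} they also assume that the Schatten space $C_E$ is UMD. For $E=L^p$, $p\ge2$, their constant in \eqref{I1} has order $p^{3/2}$, and they give no substitute for \eqref{I1} at $p=1$.

From now on $K_1(E),\dots,K_{4,\alpha}(E)\in[1,\infty]$ are the smallest constants which work for all $n$, $f$, $\varphi$ and $\theta$. For a nonincreasing $h\ge0$ on $(0,1)$ let
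\[
Sh(t)=\frac1t\int_0^th(s)\,ds+\int_t^1h(s)\frac{ds}s,\qquad
S_\alpha h(t)=\sqrt{\log\frac et}\int_0^1h(t^{1-r})\frac{dr}{r^\alpha},
\]
and let $h\otimes G$ be the product of independent copies of $h$ and $G$. The first operator is Calder\'on's. We denote by $\|S\|_E$, $\|S_\alpha\|_E$ and $\gamma_E$ the suprema of $\|Sh\|_E$, $\|S_\alpha h\|_E$ and $\|h\otimes G\|_E$ over such $h$ with $\|h\|_E\le1$.

\begin{theorem}\label{main}
Let $f:\Omega_n\to\mathbb C$, $h=|Df|^*$ and $0<t<1$. Then
\begin{enumerate}
\item $(N^{1/2}f)^*(t)\le C\,Sh(t)$.
\item $\big(\frac d{d\theta}\cos^N\theta(f)\big)^{**}(t)\le C\,(h\otimes G)^{**}(t)$ for $0<\theta<\frac\pi2$.
\item $(N^\alpha f)^{**}(t)\le C_\alpha\big(h^{**}(t)+S_\alpha h(t)\big)$ for $0\le\alpha<\frac12$.
\end{enumerate}
Moreover, for every symmetric space $E$,
\begin{equation}\label{opt}
K_1(E)\asymp\|S\|_E,\qquad K_2(E)\asymp K_3(E)\asymp\gamma_E,\qquad K_{4,\alpha}(E)\asymp\|S_\alpha\|_E.
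\end{equation}
Infinite values are allowed. The equivalence constants are universal, except that the last ones depend on $\alpha$.
\end{theorem}

In particular
\[
K_1(L^p)\asymp \frac{p^2}{p-1},\qquad 1<p<\infty,
\]
and \eqref{I1} holds exactly when $E$ has nontrivial Boyd indices (Corollary \ref{boyd}).

The main step is an endpoint estimate for the adjoint Riesz transform. For a vector field $v:\Omega_n\to\mathbb C^n$, with Euclidean length $|v|$, let
\[
\dv v=\sum_jD_j^*v_j,\qquad \R v=N^{-1/2}\dv v,\qquad\text{so that}\quad N^{1/2}f=\R Df.
\]

\begin{theorem}\label{weak}
For every $v:\Omega_n\to\mathbb C^n$ and $s>0$,
\[
s\,\PP\{|\R v|>s\}\le19\,\E|v|.
\]
In particular $s\,\PP\{|\Delta^{1/2}f|>s\}\le19\,\E|\nabla f|$.
\end{theorem}

Let us compare with earlier work. Lust-Piquard \cite{LP} proved that $DN^{-1/2}$ has a dimension free bound on $L^p$ for $p\ge2$. Domelevo, Ivanisvili, Petermichl and Volberg \cite{DIPV} gave a commutative proof and showed that the order $p$ of this bound is sharp. By duality this gives $K_1(L^p)\le C/(p-1)$ for $p\le2$. The same duality is not available for large $p$, since by Lamberton's example in \cite{LP} there is no dimension free bound for $DN^{-1/2}$ when $p<2$. The correct substitute in that range, with $N^{-1/p}$, was found in \cite{XZ,JLZZ}. To our knowledge, $p^{3/2}$ has remained the best bound for $K_1(L^p)$ at large $p$, and no weak type $(1,1)$ form of \eqref{I1} was known.

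The Poincar\'e constant $K_{4,0}(L^1)$, for real functions, was lowered below the value $\pi/2$ of \cite{BL} in \cite{ILHV}, and Han and Wang \cite{HW} proved that it equals $\sqrt{\pi/2}$. We do not recover this value: \eqref{opt} determines the constants only up to a factor. In Gauss space, criteria of Hardy type for the case $\alpha=0$ are known from \cite{CP,MM}.

Our starting point is the obstacle decomposition with which Ouyang, Spector and Stockdale \cite{OSS} proved the dimension free weak type of the Riesz transform on $\mathbb R^n$. It has been extended to sub-Markovian semigroups in \cite{CJLL}, and applied to graphs in \cite{W}, where the edges meeting the support of the bad part are estimated. These papers treat the direct transform and use that a gradient vanishes away from the support. On the cube, however, the neighbours of a set may have $n$ times its measure. We deal with this in two ways. For Theorem \ref{weak} we keep a term of the energy which bounds the divergence outside a maximal function enlargement of the support (Lemma \ref{geo}). For large $p$ we decompose the test function at all dyadic heights (Lemma \ref{large}).

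Assertion 2 of Theorem \ref{main} is modelled on the gaussian inequality of Maurey and Pisier \cite[Theorem 2.2]{P}. Its proof combines the biased representation of the gradient from \cite{ILHV,IHV} with Talagrand's idea \cite{T} of charging each edge to one of its endpoints.

\paragraph*{Organization of the paper}
Theorem \ref{weak} and the upper estimates of Theorem \ref{main} are proved in section 3. Consequences are listed in section 4, and the lower estimates in \eqref{opt} are proved in section 5. Section 6 deals with the CAR algebra.

\section{Preliminaries}

Complex vector spaces are regarded as real Euclidean spaces, and $\langle u,v\rangle=\operatorname{Re}\E\,\bar u\cdot v$.

\subsection{Rearrangements}

We use the following standard facts \cite[Chapter 2]{BS}. First,
\begin{equation}\label{dual}
t\,u^{**}(t)=\sup\{\langle u,g\rangle:\ |g|\le1,\ \E|g|\le t\}.
\end{equation}
Next, by duality with the associate space, $\|u\|_E$ is the supremum of $\int_{(0,1]}t\,u^{**}(t)\,d\nu(t)$ over a family of positive measures $\nu$ depending only on $E$. Hence, by Fatou's lemma,
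\begin{equation}\label{fatou}
u^{**}\le\liminf_n u_n^{**}\quad\Longrightarrow\quad\|u\|_E\le\liminf_n\|u_n\|_E .
\end{equation}
This applies in particular if $u_n\to u$ in distribution.

\subsection{The semigroup}

We have $D_j^*w(x)=x_j\big(w(x)+w(x^j)\big)/2$. Since $D_j^*$ raises the degree by one,
\begin{equation}\label{shift}
\R v=\dv\,(N+1)^{-1/2}v.
\end{equation}
Also $\|Dz\|_2=\|N^{1/2}z\|_2$, hence $\|\R v\|_2\le\|v\|_2$.

Let $P_r=e^{-rN}$, so that $P_r=\cos^N\theta$ when $e^{-r}=\cos\theta$. Then $P_rg(x)=\E_\xi\,g(x\xi)$, where the $\xi_j$ are independent signs with mean $\cos\theta$. The variables $\delta_j=(\xi_j-\cos\theta)/\sin\theta$ are centered and orthonormal. Testing on Walsh functions gives
\begin{equation}\label{b}
b_j(x):=\frac{\tan\theta}2\big(P_rg(x)-P_rg(x^j)\big)=\E_\xi\,\delta_j\,g(x\xi).
\end{equation}
If $0\le g\le1$, Bessel's inequality gives $\sum b_j^2\le\frac14$, that is
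\begin{equation}\label{grad}
\sum_j\big(P_rg(x)-P_rg(x^j)\big)^2\le\frac1{e^{2r}-1}\le\frac1{2r}.
\end{equation}

We need Rota's maximal inequality
\begin{equation}\label{rota}
\big\|\sup_{r\ge0}|P_rg|\big\|_2\le2\|g\|_2 .
\end{equation}
It follows from Doob's inequality: if $(X_r)$ is the stationary Markov process of $(P_r)$, then $P_rg(X_r)$ is a reverse martingale, and its conditional expectation given $X_0$ is $P_{2r}g(X_0)$. We also need hypercontractivity in its two-function form \cite[Chapter 10]{O}:
\begin{equation}\label{hyp}
\langle g',P_rg\rangle\le\|g'\|_{1+e^{-r}}\|g\|_{1+e^{-r}} .
\end{equation}
Finally, for $a\ge0$ and $0\le\alpha<1$,
\begin{equation}\label{sub}
(N+a)^{1/2}=\frac1{2\sqrt\pi}\int_0^\infty(1-e^{-ar}P_r)\frac{dr}{r^{3/2}},\qquad
N^\alpha=\frac1{\Gamma(1-\alpha)}\int_0^\infty NP_r\frac{dr}{r^\alpha}.
\end{equation}

\subsection{The obstacle decomposition}

Here is a finite dimensional, vector valued form of the decomposition of \cite{OSS}. The term $\E(|u|N^{1/2}1_A)$ below is nonnegative, because $N^{1/2}1_A\ge0$ on $A$ by \eqref{sub}.

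\begin{lemma}\label{obs}
Let $v$ be a function on $\Omega_n$ with values in a Euclidean space. Let either $L=(N+1)^{1/2}$ and $\lambda>0$, or $L=N^{1/2}$ and $\lambda>\E|v|$. Then $v=Lu+\lambda\mu$, where, with $A=\{u\ne0\}$,
\[
\lambda\|\mu\|_2^2\le\E|v|,\qquad\lambda\PP(A)+\E\big(|u|\,N^{1/2}1_A\big)\le\E|v| .
\]
\end{lemma}

\begin{proof}
The convex function
\[
u\mapsto\tfrac12\langle Lu,u\rangle-\langle v,u\rangle+\lambda\E|u|
\]
tends to $+\infty$ on every ray from the origin, so it has a minimizer $u$. The first order condition is $v=Lu+\lambda\mu$, with $|\mu|\le1$ everywhere and $\mu=u/|u|$ on $A$. If $\nu$ is $\mu$ or $\mu1_A$, then $u\cdot\nu=|u|$, and \eqref{sub} gives
\[
\langle Lu,\nu\rangle=\langle u,L\nu\rangle\ge\frac1{2\sqrt\pi}\int_0^\infty\E\big(|u|(1-P_r|\nu|)\big)\frac{dr}{r^{3/2}} .
\]
The right side is nonnegative for $\nu=\mu$, and equals $\E(|u|N^{1/2}1_A)$ for $\nu=\mu1_A$. In both cases $\langle Lu,\nu\rangle+\lambda\langle\mu,\nu\rangle=\langle v,\nu\rangle\le\E|v|$. This gives the two inequalities.
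\end{proof}

\section{Proof of the main theorem}

\subsection{The weak type inequality}

\begin{lemma}\label{geo}
For $A\subset\Omega_n$ let $\widetilde A=\{\sup_{r\ge0}P_r1_A>\frac12\}$, and let $d(y)$ be the number of indices $j$ such that $y^j\notin\widetilde A$. Then $A\subset\widetilde A$, $\PP(\widetilde A)\le16\,\PP(A)$, and
\[
\sqrt{d(y)}\le4\sqrt{2\pi}\;N^{1/2}1_A(y),\qquad y\in A.
\]
\end{lemma}

\begin{proof}
The inclusion is clear, and the measure estimate follows from \eqref{rota}. Let $y\in A$ with $d=d(y)\ge1$. At $d$ neighbours of $y$ we have $P_r1_A\le\frac12$ for all $r$. By \eqref{grad},
\[
P_r1_A(y)\le\frac12+\frac1{\sqrt{2rd}} .
\]
Hence, by \eqref{sub},
\[
N^{1/2}1_A(y)\ge\frac1{2\sqrt\pi}\int_0^\infty\Big(\frac12-\frac1{\sqrt{2rd}}\Big)_+\frac{dr}{r^{3/2}}=\frac{\sqrt d}{4\sqrt{2\pi}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Apply Lemma \ref{obs} with $L=(N+1)^{1/2}$ and $\lambda=2s$. By \eqref{shift},
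\[
\R v=\dv u+\lambda\R\mu .
\]
For $x\notin\widetilde A$ we have $u(x)=0$, so $\dv u(x)=\frac12\sum_jx_ju_j(x^j)$. The change of variable $y=x^j$, the Cauchy--Schwarz inequality and Lemma \ref{geo} give
\[
\E\big(1_{\widetilde A^c}|\dv u|\big)\le\frac12\,\E_y\sum_{j:\,y^j\notin\widetilde A}|u_j(y)|\le\frac12\,\E\big(|u|\sqrt d\big)\le2\sqrt{2\pi}\,\E\big(|u|N^{1/2}1_A\big).
\]
Therefore
\begin{align*}
s\,\PP\{|\R v|>s\}&\le s\,\PP(\widetilde A)+2\,\E\big(1_{\widetilde A^c}|\dv u|\big)+\frac{4\lambda^2}s\|\mu\|_2^2\\
&\le8\lambda\PP(A)+4\sqrt{2\pi}\,\E\big(|u|N^{1/2}1_A\big)+8\lambda\|\mu\|_2^2\\
&\le(4\sqrt{2\pi}+8)\,\E|v|\le19\,\E|v|.\qedhere
\end{align*}
\end{proof}

\subsection{Two more lemmas}

We call $v$ an \emph{edge field} if $v_j(x^j)=v_j(x)$ for all $j$ and $x$. Gradients are edge fields. Rearrangements are extended by $0$ to $[1,\infty)$.

\begin{lemma}\label{large}
Let $v$ be an edge field and $M(s)=\big(\frac1s\int_0^s(|v|^*)^2\big)^{1/2}$. Then
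\[
(\R v)^{**}(t)\le10\sum_{k\ge1}M(2^kt),\qquad0<t<1.
\]
\end{lemma}

\begin{proof}
If $z$ is supported in $B$, then $D_jz(x)=0$ unless $x$ or $x^j$ lies in $B$. Since $|v_jD_jz|$ is invariant under $x\mapsto x^j$,
\begin{equation}\label{local}
|\langle v,Dz\rangle|\le2\,\E\big(1_B|v||Dz|\big)\le2\Big(\int_0^{\PP(B)}(|v|^*)^2\Big)^{1/2}\|N^{1/2}z\|_2 .
\end{equation}
Let $|g|\le1$ and $\E|g|\le t$, and let $m\ge0$ be the largest integer with $2^mt<1$. For $1\le k\le m$, Lemma \ref{obs} with $L=N^{1/2}$ and $\lambda=2^{-k}$ gives
\[
g=N^{1/2}u_k+g_k,\qquad\PP\{u_k\ne0\}\le2^kt,\qquad\|g_k\|_2^2\le2^{-k}t .
\]
This also holds for $k=0$, with $u_0=0$ and $g_0=g$. The function $z_k=u_k-u_{k-1}$ is supported in a set of measure at most $2^{k+1}t$, and
\[
\|N^{1/2}z_k\|_2=\|g_{k-1}-g_k\|_2\le2(2^{1-k}t)^{1/2}.
\]
Since $g=\sum_{k=1}^mN^{1/2}z_k+g_m$ and $2^{m+1}t\ge1$, we get from \eqref{local}
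\[
\langle\R v,g\rangle=\sum_{k=1}^m\langle v,Dz_k\rangle+\langle\R v,g_m\rangle\le8t\sum_{k=1}^mM(2^{k+1}t)+\sqrt2\,t\,M(2^{m+1}t).
\]
We conclude by \eqref{dual}.
\end{proof}

Let $\eta(u)=u\sqrt{\log(e/u)}$. This function is increasing and concave on $[0,1]$.

\begin{lemma}\label{oneside}
For $0\le g\le1$ and $0<\theta<\frac\pi2$,
\[
\Big|\E\Big(g\,\frac d{d\theta}\cos^N\theta(f)\Big)\Big|\le2\sqrt2\;\E\Big(|Df|\;\eta\big(\cos^N\theta(g)\big)\Big).
\]
\end{lemma}

\begin{proof}
We have $\frac d{d\theta}\cos^N\theta=-\tan\theta\,N\cos^N\theta$. So, with $b_j$ as in \eqref{b}, the left side is at most $\sum_j\E|D_jf||b_j|$. The map $x\mapsto x^j$ preserves $|D_jf|$ and changes the sign of $b_j$. Hence this sum equals
\[
2\sum_j\E\big(|D_jf|\,b_j^+\big)\le2\,\E\big(|Df||b^+|\big).
\]
Fix $x$ with $b^+(x)\ne0$ and put $u=\cos^N\theta(g)(x)$. By \eqref{b}, $|b^+(x)|=\E_\xi\,Zg(x\xi)$, where $Z=\sum a_j\delta_j$ and $a=b^+(x)/|b^+(x)|$ is a unit vector with nonnegative entries.

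For $s\ge0$, tilting the law of $\xi_j$ by $e^{s\delta_j}$ increases the probability of the more likely value $\xi_j=1$, so it decreases the variance. Thus $(\log\E e^{s\delta_j})''\le1$ for $s\ge0$, and $\E e^{sZ}\le e^{s^2/2}$. Jensen's inequality for the density $g(x\xi)/u$ gives
\[
\exp\big(s|b^+(x)|/u\big)\le e^{s^2/2}/u,\qquad s\ge0.
\]
Optimizing in $s$, we get $|b^+(x)|\le u\sqrt{2\log(1/u)}\le\sqrt2\,\eta(u)$.
\end{proof}

\subsection{The upper estimates in Theorem \ref{main}}

\paragraph*{Assertion 1.}
Let $B=\{|Df|>h(t)\}$, so that $\PP(B)\le t$. Define
\[
v_j(x)=D_jf(x)\,1_{B^c}(x)1_{B^c}(x^j),\qquad w_j(x)=D_jf(x)\,1_B(x)\big(1+1_{B^c}(x^j)\big).
\]
Then $v$ is an edge field and $\frac12(w_j(x)+w_j(x^j))=D_jf(x)-v_j(x)$. By the formula for $D_j^*$,
\[
N^{1/2}f=\R v+\R w .
\]
Since $\E|w|\le2\int_0^th$, Theorem \ref{weak} gives $(\R w)^*(t/2)\le76\,h^{**}(t)$.

On the other hand $|v|^*(s)\le h(\max(s,t))$. With $a_i=h(2^it)$, this yields
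\[
M(2^kt)\le\Big(2\sum_{i=0}^k2^{i-k}a_i^2\Big)^{1/2}\le\sqrt2\sum_{i=0}^k2^{(i-k)/2}a_i .
\]
Hence, by Lemma \ref{large},
\begin{equation}\label{tail}
(\R v)^*(t/2)\le2(\R v)^{**}(t)\le C\sum_{i\ge0}a_i\le C\Big(h(t)+\int_t^1h(s)\frac{ds}s\Big).
\end{equation}
Since $(N^{1/2}f)^*(t)\le(\R v)^*(t/2)+(\R w)^*(t/2)$, the assertion follows.

\medskip
For the other two assertions we use \eqref{dual}. Splitting the test function into four parts, we may assume that $0\le g\le1$ and $\E g\le t$.

\paragraph*{Assertion 2.}
Put $u=\cos^N\theta(g)$. We have $\eta(s)\le C\int_0^sG^*$ for $0\le s\le1$. So the right side in Lemma \ref{oneside} is at most $C$ times the integral of $|Df|(x)\,G^*(s)$ over the set $\{(x,s):s<u(x)\}$. This set has measure $\E u\le t$, so the integral is at most $t(h\otimes G)^{**}(t)$.

\paragraph*{Assertion 3.}
Substitute $r=-\log\cos\theta\ge\theta^2/2$ in the second formula of \eqref{sub}. Lemma \ref{oneside} gives
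\[
|\E(gN^\alpha f)|\le C\,\E(|Df|\,W),\qquad W=\int_0^{\pi/2}\eta\big(\cos^N\theta(g)\big)\,\theta^{-2\alpha}d\theta .
\]
Write $|Df|$ as the integral of the indicators of its level sets. It is then enough to show that, for $\PP(B)=s$ and $h_s=1_{(0,s)}$,
\begin{equation}\label{set}
\E(1_BW)\le C_\alpha\,t\,\big(h_s^{**}(t)+S_\alpha h_s(t)\big).
\end{equation}
For $s\le t$ this holds because $W\le C_\alpha$ and $t\,h_s^{**}(t)=s$.

Let $s>t$, and put $\ell=\log(1/t)$, $k=\log(es/t)\ge1$ and $m_\theta=\E\big(1_B\cos^N\theta(g)\big)$. Then $m_\theta\le t$. Since $(1+\cos\theta)^{-1}\ge\frac12+\frac{\theta^2}8$, \eqref{hyp} also gives
\[
m_\theta\le(st)^{1/(1+\cos\theta)}\le t\,e^{k/2-\ell\theta^2/8}.
\]
Taking the geometric mean of these bounds with weights $1-\frac1k$ and $\frac1k$, we see that $m_\theta\le te^{-z}$, where $z=\big(\frac{\ell\theta^2}{8k}-\frac12\big)_+$. By Jensen's inequality,
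\[
\E\big(1_B\,\eta(\cos^N\theta(g))\big)\le s\,\eta(m_\theta/s)\le te^{-z}\sqrt{k+z}\le2t\sqrt k\;e^{-\ell\theta^2/(16k)} .
\]
Integrating against $\theta^{-2\alpha}d\theta$, and using $\min(1,k/\ell)\le2k/(1+\ell)$, we obtain
\[
\E(1_BW)\le C_\alpha\,t\,k^{1-\alpha}(1+\ell)^{\alpha-1/2}.
\]
This implies \eqref{set}, because $h_s^{**}(t)=1$, $k^{1-\alpha}\le1+\log^{1-\alpha}(s/t)$, and
\begin{equation}\label{Sind}
S_\alpha h_s(t)=\frac{\sqrt{1+\ell}}{1-\alpha}\Big(\frac{\log_+(s/t)}\ell\Big)^{1-\alpha}.
\end{equation}

\paragraph*{The norm inequalities.}
Assertion 1 gives $K_1(E)\le C\|S\|_E$. Assertion 2 and \eqref{fatou} give $K_3(E)\le K_2(E)\le C\gamma_E$. Since $S_\alpha h$ is nonincreasing, assertion 3 implies $(N^\alpha f)^{**}\le C_\alpha(h+S_\alpha h)^{**}$. Since $S_\alpha1\ge1$, we have $\|S_\alpha\|_E\ge1$, and so $K_{4,\alpha}(E)\le2C_\alpha\|S_\alpha\|_E$. \qed

\section{Applications}

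We denote the Boyd indices by $p_E\le q_E$, normalized so that both equal $p$ for $L^p$.

\begin{corollary}\label{boyd}
\begin{enumerate}
\item $K_1(L^p)\asymp p^2/(p-1)$ for $1<p<\infty$.
\item Inequality \eqref{I1} holds with a dimension free constant if and only if $1<p_E\le q_E<\infty$.
\item Each of \eqref{I2} and \eqref{I3} holds with a dimension free constant if and only if $q_E<\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Hardy's inequalities, which are sharp on power functions, $\max(p,p')\le\|S\|_{L^p}\le p+p'$. By Boyd's theorem \cite[Chapter 3, \S5]{BS}, $\|S\|_E<\infty$ exactly when $1<p_E\le q_E<\infty$.

Let $\sigma(u)$ be the norm on $E$ of the dilation $h\mapsto h(\cdot/u)1_{(0,u)}$. Then $q_E<\infty$ if and only if $\sigma(u)<1$ for some $u\in(0,1)$, and in that case $\sigma(u)=O(u^\varepsilon)$ for some $\varepsilon>0$. Assertion 3 now follows from
\[
\sup_{s>0}s\,\sigma\big(\PP\{|G|>s\}\big)\le\gamma_E\le\int_0^\infty\sigma\big(\PP\{|G|>s\}\big)\,ds.\qedhere
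\]
\end{proof}

The concentration inequality of \cite[Corollary 4.2]{BL} is restricted to $\alpha<\frac12$. Since $S1(t)=\log(e/t)$, assertion 1 of Theorem \ref{main} gives the missing endpoint.

\begin{corollary}
If $|Df|\le1$, then $\PP\{|N^{1/2}f|>s\}\le e^{1-cs}$ for all $s>0$.
\end{corollary}

\noindent\textbf{Example}\quad All Lorentz spaces $L^{p,q}$, $1<p<\infty$, satisfy \eqref{I1}--\eqref{I4}. This includes $L^{3,1}$, which is neither $2$-convex nor $2$-concave.

For $0<\beta<1$ let $w(t)=\exp(\log^\beta(e/t))$ and $\|u\|_E=\sup_tu^{**}(t)/w(t)$. Then $q_E=\infty$, so \eqref{I1}--\eqref{I3} fail. On the other hand $w^{**}\asymp w$, and
\[
S_\alpha w(t)\asymp w(t)\,\big(\log(e/t)\big)^{\frac12-\beta(1-\alpha)},
\]
with constants depending on $\alpha$ and $\beta$. Hence \eqref{I4} holds in $E$ exactly when $2\beta(1-\alpha)\ge1$.

\section{Lower estimates}

We now finish the proof of \eqref{opt}. Besides \eqref{fatou} we use one remark. Suppose that $X_n\to X$ in distribution, that all these variables take values in $[a,b]\subset[0,\infty)$, and that the law of $X$ has support $[a,b]$. Then $X^*$ is continuous and $X_n^*\to X^*$ uniformly, so
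\begin{equation}\label{conv}
\|X_n\|_E\to\|X\|_E .
\end{equation}

\subsection{The square root}

Let $F(y)=\sum c_ke^{iky}$ be a trigonometric polynomial and $\psi=F'$. The conjugate function of $\psi$ is $\widetilde\psi(y)=\sum|k|c_ke^{iky}$. Put
\[
\varepsilon=n^{-1/4},\qquad Y_n=\varepsilon\sum_jx_j,\qquad f_n=\varepsilon F(Y_n).
\]
By Taylor's formula, $|Df_n|=|\psi(Y_n)|+O(\varepsilon)$ uniformly. Since $\E e^{ikY_n}=\cos^n(k\varepsilon)\to0$ for $k\ne0$, the law of $Y_n$ modulo $2\pi$ tends to the uniform law. By \eqref{conv}, $\||Df_n|\|_E\to\|\psi\|_E$.

Next, $e^{ikY_n}=\prod_j(\cos k\varepsilon+ix_j\sin k\varepsilon)$. So the spectral measure of this function with respect to $N$ is the law of a binomial variable $B_n$ with parameters $n$ and $\sin^2k\varepsilon$. As $\varepsilon^2B_n\to k^2$ in $L^1$,
\[
\big\|(\varepsilon N^{1/2}-|k|)e^{ikY_n}\big\|_2^2=\E\big(\varepsilon\sqrt{B_n}-|k|\big)^2\to0 .
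\]
Thus $N^{1/2}f_n\to\widetilde\psi$ in distribution, and
\[
\|\widetilde\psi\|_E\le K_1(E)\|\psi\|_E .
\]
Fej\'er means are contractions on $E$ and converge in $L^2$. By \eqref{fatou}, the inequality extends to all bounded $\psi$ of mean zero.

Let $h\ge0$ be bounded and nonincreasing. Take $\psi(y)=h(2y/\pi)$ on $(0,\frac\pi2)$, $\psi=0$ on $(\frac\pi2,\pi)$, and $\psi(y+\pi)=-\psi(y)$. Then $\psi^*\le h$, and for $0<t<1$
\[
\Big|\widetilde\psi\Big(-\frac{\pi t}2\Big)\Big|=\frac12\int_0^1\frac{h(s)\,ds}{\sin(\pi(s+t)/2)}\ge\frac1\pi\int_0^1\frac{h(s)}{s+t}\,ds\ge\frac{Sh(t)}{2\pi}.
\]
The arc $(-\frac\pi2,0)$ has measure $\frac14$, so $\|Sh\|_E\le8\pi K_1(E)\|h\|_E$. By monotone convergence, $\|S\|_E\le8\pi K_1(E)$.

\subsection{The semigroup}

Fix a function $\phi$ on $\Omega_m$ and an integer $d$. Add $dk$ coordinates, divided into blocks $A_1,\dots,A_d$ of size $k$, and put
\[
Z=\frac1{\sqrt d}\sum_{i=1}^d\omega_{A_i},\qquad\theta=\frac1{\sqrt k},\qquad f=\theta\,\phi Z .
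\]
The law of $Z$ does not depend on $k$, and
\[
|Df|^2=|\phi|^2+\frac{Z^2|D\phi|^2}k,\qquad\frac{f-\cos^N\theta(f)}\theta=\Big(\phi-(\cos\theta)^k\cos^N\theta(\phi)\Big)Z .
\]
Letting $k\to\infty$ in \eqref{I3}, we get $(1-e^{-1/2})\|\phi Z\|_E\le K_3(E)\|\phi\|_E$. Now let $d\to\infty$, and then let $\phi^*$ increase to a given $h$. By \eqref{fatou}, $(1-e^{-1/2})\gamma_E\le K_3(E)$.

\subsection{Smaller powers}

We first check that, for nonincreasing $h\ge0$,
\begin{equation}\label{reg}
(S_\alpha h)^{**}\le C\,(S_\alpha h+h^{**}).
\end{equation}
Both sides are linear in such $h$, so let $h=1_{(0,s)}$. Let $t\le s$, $\ell=\log(1/t)$ and $y>0$. We have
\[
\frac{\log(s/t)+y}{\ell+y}\le\frac{\log(s/t)}\ell+\frac y{\ell+y}.
\]
Since $\frac12<1-\alpha\le1$, \eqref{Sind} gives $S_\alpha h(te^{-y})\le\sqrt{1+y}\,(S_\alpha h(t)+2)$. Integrating against $e^{-y}dy$ proves \eqref{reg} for $t\le s$. For $t>s$ we have $(S_\alpha h)^{**}(t)=\frac st(S_\alpha h)^{**}(s)\le C\frac st$, which is again \eqref{reg}.

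Let $\Psi(y)=\PP\{G>y\}$, and put $\psi=h\circ\Psi$. Then $\psi$ is nondecreasing and $\psi(G)^*=h$. By monotone approximation we may assume that $\psi$ is bounded and Lipschitz. Let $F'=\psi$, and now put
\[
Y_n=n^{-1/2}\sum_jx_j,\qquad f_n=F(Y_n).
\]
Then $\sqrt n\,D_jf_n=\psi(Y_n)+O(n^{-1/2})$, so $\||Df_n|\|_E\to\|h\|_E$ by \eqref{conv}.

Let $t=\Psi(b)$ with $b\ge1$. Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,b]$ and to $1$ near $+\infty$. Then $\E\chi(Y_n)\le t$ for large $n$. We use \eqref{sub}, the relation $DP_r=e^{-r}P_rD$, and the central limit theorem in the plane. With $G'$ an independent copy of $G$, they give
\begin{align*}
\lim_n\langle N^\alpha f_n,\chi(Y_n)\rangle&=\frac1{\Gamma(1-\alpha)}\int_0^\infty\E\Big(\chi'(G)\,\psi\big(e^{-r}G+\sqrt{1-e^{-2r}}\,G'\big)\Big)\frac{e^{-r}dr}{r^\alpha}\\
&\ge c\int_0^{1/4}\E\big(\chi'(G)\,\psi(e^{-r}G)\big)\frac{dr}{r^\alpha}.
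\end{align*}
For the last step we kept only the event $G'\ge0$. Let $\chi$ tend to $1_{(b,\infty)}$. Since $-\Psi'(b)\ge bt$, \eqref{dual} yields
\[
\liminf_n(N^\alpha f_n)^{**}(t)\ge c\,b\int_0^{1/4}h\big(\Psi(e^{-r}b)\big)\frac{dr}{r^\alpha}.
\]
We have $b^2/2\le\log(1/t)\le Cb^2$, and $-\Psi'(y)/\Psi(y)\le y+1\le2b$ for $0\le y\le b$. Hence $\Psi(e^{-r}b)\le te^{2rb^2}\le t^{1-4r}$, and the right side above is at least $c\,S_\alpha h(t)$.

For $t>\Psi(1)$ we simply have $S_\alpha h(t)\le Ch(t)$. Together with \eqref{reg}, these estimates show that
\[
(S_\alpha h)^{**}\le C\liminf_n\big((N^\alpha f_n)^*+h\big)^{**}.
\]
By \eqref{fatou}, $\|S_\alpha\|_E\le C(K_{4,\alpha}(E)+1)$. The function $f=x_1$ shows that $K_{4,\alpha}(E)\ge1$. The proof of Theorem \ref{main} is complete. \qed

\section{Inequalities in the CAR *-algebra}

\subsection{Notation}

Let $M_n'$ be generated by anticommuting hermitian unitaries $Q_1,\dots,Q_n$. The ordered products $Q_A$ form an orthonormal basis for the normalized trace $\tau$. As in \cite[section 6]{BL}, but omitting the primes, $NQ_A=|A|Q_A$, and $D_jQ_A$ equals $Q_jQ_A$ if $j\in A$ and $0$ otherwise. If $\pi$ is the automorphism $Q_j\mapsto-Q_j$, then
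\begin{equation}\label{carD}
D_jT=\tfrac12\big(Q_jT-\pi(T)Q_j\big),\qquad D_j^*T=\tfrac12\big(Q_jT+\pi(T)Q_j\big).
\end{equation}
For a field $v=(v_j)$ with entries in $M_n'$ we put
\[
|v|_c^2=\sum v_j^*v_j,\qquad|v|_r^2=\sum v_jv_j^*,\qquad|v|_s^2=|v|_c^2+|v|_r^2 .
\]
Thus $|DT|_s$ is the symmetrized gradient $|\nabla_sT|$ of \cite{BL}. The inner product is $\langle u,v\rangle=\operatorname{Re}\sum\tau(u_j^*v_j)$. For it, the norms $\tau|u|_c$ and $\||v|_c\|_\infty$ are dual to each other, and likewise for rows.

We write $\rk T$ for the trace of the support of $|T|$, and $s_t(T)$, $0<t<1$, for the singular value function. The norm of $T$ in $C_E$ is $\|s(T)\|_E$. The operators $\dv$, $\R$ and $P_r$ are defined as before. Formulas \eqref{dual}, \eqref{shift} and \eqref{sub}, and the $L^2$ bound for $\R$, remain valid. Each $P_r$ is unital and completely positive, being a conditional expectation composed with a *-homomorphism \cite[section 6.2]{BL}. So $P_r$ preserves each of the conditions $|v|_c\le1$ and $|v|_r\le1$.

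\subsection{The main theorem for CAR algebras}

\begin{theorem}\label{car}
\begin{enumerate}
\item For $T\in M_n'$ and $s>0$,
\[
s\,\tau\big(1_{(s,\infty)}(|N^{1/2}T|)\big)\le4\,\tau|\nabla_sT| .
\]
\item For $p\ge3$, $\|N^{1/2}T\|_p\le Cp\,\||\nabla_sT|\|_p$. The order $p$ is optimal.
\item The inequality $\|N^{1/2}T\|_{C_E}\le K\||\nabla_sT|\|_{C_E}$ holds with $K$ independent of $n$ if and only if $1<p_E\le q_E<\infty$.
\end{enumerate}
\end{theorem}

We have no analogue of Lemma \ref{geo} here, and we do not claim the pointwise estimate of Theorem \ref{main}. Instead we use an obstacle problem with two penalties, which makes both supports small.

\begin{lemma}\label{carobs}
Let $v$ be a field, $\Sigma=\tau|v|_c+\tau|v|_r$, $L=(N+1)^{1/2}$ and $\lambda>0$. Then $v=Lu+\lambda w$, and there are projections $e,e'$ with $u_j=e'u_je$ for all $j$, such that
\[
\lambda\big(\tau(e)+\tau(e')\big)\le\Sigma,\qquad\lambda\|w\|_2^2\le\Sigma .
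\]
\end{lemma}

\begin{proof}
Let $u$ minimize $\frac12\langle Lu,u\rangle-\langle v,u\rangle+\lambda(\tau|u|_c+\tau|u|_r)$. Put $a=|u|_c$ and $b=|u|_r$, with supports $e$ and $e'$. The first order condition is $v=Lu+\lambda w$ with $w=\mu+\mu'$, where
\[
|\mu|_c\le1,\quad\langle u,\mu\rangle=\tau(a),\qquad|\mu'|_r\le1,\quad\langle u,\mu'\rangle=\tau(b).
\]
Inverses are taken on the supports. We have
\[
\sum_j\|(\mu_j-u_ja^{-1})a^{1/2}\|_2^2=\tau(|\mu|_c^2a)+\tau(a)-2\langle u,\mu\rangle\le0,
\]
so $\mu_je=u_ja^{-1}$. Similarly $e'\mu_j'=b^{-1}u_j$.

If $\nu$ is $\mu$ or $\mu e$, then $\langle u,P_r\nu\rangle\le\tau(a)=\langle u,\nu\rangle$, and \eqref{sub} gives $\langle Lu,\nu\rangle\ge0$. The same holds for $\mu'$ and $e'\mu'$. Pairing the equation with $w$, we get $\lambda\|w\|_2^2\le\langle v,w\rangle\le\Sigma$. Moreover $\langle\mu e,\mu\rangle=\tau(e)$ and, since $u_j^*=u_j^*e'$,
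\[
\langle\mu e,\mu'\rangle=\sum_j\tau\big(a^{-1}u_j^*b^{-1}u_j\big)\ge0 .
\]
So pairing with $\mu e$ gives $\lambda\tau(e)\le\tau|v|_c$. Symmetrically, $\lambda\tau(e')\le\tau|v|_r$.
\end{proof}

\begin{lemma}\label{carlarge}
Lemma \ref{large} holds for every field $v$ with entries in $M_n'$, if $(\R v)^*$ and $|v|^*$ are replaced by $s(\R v)$ and $s(|v|_s)$.
\end{lemma}

\begin{proof}
Repeat the preceding argument with a single entry, with $L=N^{1/2}$, and with the single penalty $\lambda\tau|u|$. For $\lambda>\|g\|_1$ a minimizer exists as in Lemma \ref{obs}, and we obtain
\[
g=N^{1/2}u+\lambda\mu,\qquad\lambda\rk u\le\|g\|_1,\qquad\lambda\|\mu\|_2^2\le\|g\|_1 .
\]
Next let $z$ have left support $e'$ and right support $e$. By \eqref{carD}, $(1-\pi(e'))D_jz\,(1-e)=0$. Thus $D_jz=(D_jz)e+\pi(e')(D_jz)(1-e)$, and
\[
|\langle v,Dz\rangle|\le\big(\|ve\|_2+\|\pi(e')v\|_2\big)\|Dz\|_2\le2\Big(\int_0^{\rk z}s_y(|v|_s)^2dy\Big)^{1/2}\|N^{1/2}z\|_2 .
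\]
This replaces \eqref{local}. Since the rank is subadditive, the rest of the proof of Lemma \ref{large} is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{car}]
Put $v=DT$, $H=|v|_s$ and $h(t)=s_t(H)$.

\smallskip
\emph{Assertion 1.} Apply Lemma \ref{carobs} with $\lambda=s$. Then $N^{1/2}T=\dv u+s\R w$, and by \eqref{carD}
\[
2\dv u=\Big(\sum_jQ_ju_j\Big)e+\pi(e')\sum_j\pi(u_j)Q_j .
\]
Hence $\rk(\dv u)\le\Sigma/s$, and
\[
\tau\big(1_{(s,\infty)}(|N^{1/2}T|)\big)\le\rk(\dv u)+\|\R w\|_2^2\le\frac{2\Sigma}s\le\frac{4\tau(H)}s .
\]

\emph{The inequality in assertion 2.} Hardy's inequality with exponent $p/2$ gives $\|M\|_{L^p(0,\infty)}\le\sqrt{p/(p-2)}\,\|h\|_p$. By Lemma \ref{carlarge},
\[
\|N^{1/2}T\|_p\le10\sqrt3\sum_{k\ge1}2^{-k/p}\|h\|_p\le Cp\,\|h\|_p .
\]

\emph{Sufficiency in assertion 3.} Fix $1<p<\min(2,p_E)$. By \cite{LP}, or \cite[Theorem 6.8]{BL}, we have $\||\nabla_sg|\|_{p'}\le C_p\|N^{1/2}g\|_{p'}$ for all $g\in M_n'$, with $C_p$ independent of $n$. By duality, for every field $w$,
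\[
\|\R w\|_p\le2C_p\min\big(\||w|_c\|_p,\||w|_r\|_p\big).
\]
Fix $t$, let $q$ be the spectral projection of $H$ for $[0,h(t)]$, and write
\[
v=qvq+v(1-q)+(1-q)vq .
\]
The column length of the second term and the row length of the third are at most $(1-q)H$, whose $L^p$ norm is at most $(\int_0^th^p)^{1/p}$. For the first term, $s_y(|qvq|_s)\le h(\max(y,t))$, so Lemma \ref{carlarge} gives the estimate \eqref{tail}. Altogether,
\[
s_t(N^{1/2}T)\le C_p'\Big(\frac1t\int_0^th^p\Big)^{1/p}+C\,Sh(t).
\]
Since $p<p_E\le q_E<\infty$, both terms have $E$-norm at most a constant times $\|h\|_E$ \cite[Chapter 3, \S5]{BS}.

\smallskip
\emph{Optimality and necessity.} The map $x_j\mapsto iQ_{2j-1}Q_{2j}$ extends to a trace preserving *-embedding of $L^\infty(\Omega_n)$ into $M_{2n}'$. If $T$ is the image of $f$, then $N^{1/2}T$ is the image of $\sqrt2\,N^{1/2}f$, and $|\nabla_sT|$ is the image of $2|Df|$. It remains to apply Corollary \ref{boyd}.
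\end{proof}

\end{document}
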